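\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\bS{\mathbb{S}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{The string $K$-theory of symplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kriz and Westerland computed the twisted $K$-homology of $L\H P^\ell$ with its loop product. We extend their computation to the Grassmannians of quaternionic $n$-planes. At each prime $p>n$ the ring is the homology of an explicit Koszul complex. This gives the integral ring for all Grassmannians when the level is squarefree. At all primes, we obtain closed formulas for the twisted $K$-groups of the Gruher--Salvatore spaces, and for those of the free loop space when the ambient dimension is large.
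\end{abstract}
\maketitle

The homology of the free loop space of a closed oriented manifold carries the product of Chas and Sullivan \cite{cs}. The twisted $K$-theory of the free loop space of $BSp(n)$ is a completed Verlinde algebra, by the theorem of Freed, Hopkins and Teleman \cite{fht}. Kriz and Westerland \cite{kw} connected these facts by constructing a loop product in twisted $K$-homology and studying it on the manifolds which approximate $BSp(n)$.

Let $M=G_{Sp}(\ell,n)$ be the Grassmannian of $n$-planes in $\H^N$, where $N=\ell+n$. Let $\tau$ be the twisting of $LM$ pulled back from $m$ times the generator of $H^3(LBSp(n))$, with $m\geq2$. Let $\sigma$ be the monic polynomial defined by
$$\sigma(z+z^{-1}-2)=\frac{z^m-z^{-m}}{z-z^{-1}}.$$
The main computation of \cite[\S5]{kw} is the case $n=1$, where the odd groups vanish and
\begin{equation}\label{ekw}
K_0^\tau(L\H P^\ell)\cong\Z[y,t]/\big(y^{\ell+1},\ \sigma(y)-(\ell+1)y^\ell t\big).
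\end{equation}
The case $n>1$ is left open there. So is that of the Gruher--Salvatore space \cite{gs}
$$Y(\ell,n)=LBSp(n)\times_{BSp(n)}M,$$
apart from a spectral sequence calculation for $n=2$, $m=4$. The two extremes are understood. The space $Y(0,n)=Sp(n)$ is covered by Braun \cite{braun} and Douglas \cite{douglas}, and the limit $\ell=\infty$ by \cite{kw} and Kneezel--Kriz \cite{kk}. In ordinary homology, Wang \cite{wang} has expressed the loop homology groups of complex Grassmannians as sums of Tor groups. We know of no earlier computation of $K^\tau_*(LM)$ for finite $\ell,n\geq2$ at a level where it is nonzero.

\vspace{3mm}
To describe our answer, consider the generic polynomials
$$P=y^n+P_1y^{n-1}+\dots+P_n,\qquad t=t_1y^{n-1}+\dots+t_n.$$
For a polynomial $F$ in $y$, write $[F]$ for the sequence of the $n$ coefficients of its remainder modulo $P$. Let $Q$ be the quotient in the division of $y^N$ by $P$. We abbreviate $\Z[P_1,\dots,P_n]$ to $\Z[P]$, and similarly for $t$. Then $K^0(M)=\Z[P]/([y^N])$, and we form the Koszul complex
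$$\cK=\Kos\big(K^0(M)[t];\ [\sigma-tQ]\big).$$
Assume $n\leq\ell$, as we may by passing to orthogonal complements. We prove in Theorem \ref{tring} that there is a ring isomorphism
\begin{equation}\label{emain}
K^\tau_*(LM)_{(p)}\cong H_*(\cK)_{(p)}\otimes K_*
\end{equation}
for every prime $p>n$. It holds integrally unless $m$ is divisible by the square of a prime $p\leq n$. For $n=1$ there is no exception, and \eqref{emain} is \eqref{ekw}.

Two further results hold at all primes. For all $\ell$, $n$ and $m$, Theorem \ref{ty} gives an additive isomorphism
$$K_*^\tau(Y(\ell,n))\cong\Lambda^n\big(\Z[y]/(y^N,\sigma)\big)\otimes\Lambda[e_1,\dots,e_{n-1}]\otimes K_*,$$
with the $e_i$ of odd degree. This disproves, for the Grassmannians with $n\geq2$, a conjecture of \cite[\S7]{kw}. For $\ell\geq4mn\log_2(2m)$, Theorem \ref{tlarge} gives an isomorphism of $\Z[t]$-modules
$$K_*^\tau(LM)\cong K_*^\tau(Y(\ell,n))\otimes\Z[t_1,\dots,t_n].$$

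These results stop short of a complete answer at primes $p\leq n$ with $p^2\mid m$. There we do not determine the product. If also $2p-2<n$, then for finitely many $\ell$ we have only a spectral sequence for the groups.

\vspace{3mm}
Several of the methods are borrowed. Computing twisted $K$-homology as a tensor product over $K_*(\Omega G)$ is the approach of Douglas \cite{douglas}. Our coordinates on $K_*(\Omega Sp(n))$ were suggested by the description of such rings by regular centralizers \cite{bfm}. Adjoining variables to make a sequence regular is a device used by Hahn and Wilson \cite{hw}. The untwisted analogue of $\cK$ is the complex which computes the Hochschild cohomology of a complete intersection; see \cite{br}.

Section \ref{sbased} constructs the coordinates, and Section \ref{smodel} uses them to give a model for both $LM$ and $Y(\ell,n)$. Section \ref{sy} evaluates the model for $Y(\ell,n)$. The loop product is computed in Section \ref{sring}, and large $\ell$ is treated in Section \ref{slarge}. Section \ref{sconc} discusses what remains. The Appendix proves the facts about Koszul complexes of spectra which are used throughout.

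\section{Based loops on the symplectic groups}\label{sbased}

A spectrum is called even if its odd homotopy groups vanish. Let $X$ be a finite connected complex with cells of even dimension, and $V$ a quaternionic Hermitian bundle of rank $r$ on $X$. Write $Sp(V)$ for its bundle of isometry groups. The spectrum of sections
$$\cB(V)=\Gamma(X;K\wedge\Omega Sp(V)_+)$$
is an $E_2$-algebra over $K^X$. Taking $m$ times the generator of $H^4(BSp(r))$ gives a fibrewise double loop map $\Omega Sp(V)\to K(\Z,2)\to GL_1K$, and hence an $E_2$-algebra map $\epsilon_m\colon\cB(V)\to K^X$. The usual augmentation is $\epsilon_0$. On homotopy groups, $\epsilon_m$ is the pairing with the unique line bundle on $\Omega Sp(V)$ which is trivial along the constant loops and has degree $m$ on the fibres. It is therefore compatible with inclusions of subbundles.

Let $\xi$ be the tautological line bundle on $\H P^\infty$. Choose
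$$c\in\pi_2\Gamma(\H P^\infty;ku\wedge\Omega Sp(\xi))$$
restricting on a fibre to the bottom cell of $\Omega S^3$. This is possible because the Atiyah--Hirzebruch spectral sequence lies in even degrees. In periodic $K$-theory we move $c$ to degree $0$ by the Bott element $\beta$.

The projective bundle of $V$ has $K^0(\H P(V))=K^0(X)[y]/(F_V)$, where $y=\xi-2$ and $F_V$ is monic of degree $r$. We have $F_{V\oplus V'}=F_VF_{V'}$ and $F_{\H^r}=y^r$. Over $\H P(V)$, the inclusion $\xi\subset V$ carries $c$ to an element
$$c_V=c_0+c_1y+\dots+c_{r-1}y^{r-1}\in\pi_0\cB(V)[y]/(F_V).$$

\begin{lemma}\label{lcoord}
\begin{enumerate}
\item[(a)] The monomials in the $c_j$ are a basis of the parametrized $K$-module $K\wedge\Omega Sp(V)_+$. In particular, $\cB(V)$ is even and $\pi_0\cB(V)=K^0(X)[c_0,\dots,c_{r-1}]$.
\item[(b)] An inclusion $V'\subset V$ sends $c_{V'}$ to $c_V\bmod F_{V'}$.
\item[(c)] We have $\epsilon_0(c_V)=0$ and $\epsilon_m(c_V)=\omega\sigma\bmod F_V$, for a unit $\omega\in\Z[[y]]$ independent of $V$.
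\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) follows by restriction to $\H P(V')\subset\H P(V)$.

Part (a) can be checked on fibres, so let $X$ be a point. The construction makes sense in $ku$, with $c_j$ in degree $4j+2$. It therefore suffices to show that the images of the $c_j$ are polynomial generators of $H_*(\Omega Sp(r))$. We use induction and the fibration
$$\Omega Sp(r-1)\to\Omega Sp(r)\to\Omega S^{4r-1},$$
whose Serre spectral sequence is multiplicative and collapses. By (b), the classes $c_0,\dots,c_{r-2}$ come from the fibre. The class $c_{r-1}$ is obtained by evaluating $c_V$ on $[\H P^{r-1}]$. Its homology suspension is thus the image of the fundamental class of the quasi-projective space $Sp(\xi)/\H P^{r-1}$. The composite of the reflection map from this space to $Sp(r)$ with the projection to $S^{4r-1}$ has degree $\pm1$ \cite[Ch.~IV]{se}. Hence $c_{r-1}$ maps to a generator of $H_{4r-2}(\Omega S^{4r-1})$, which completes the induction.

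For (c), it is enough to evaluate $\epsilon_m(c)\in\Z[[y]]$, since $c$ is a reduced class. Pull back to $\C P^k$, where $\xi=z\oplus z^{-1}$ for the tautological complex line bundle $z$. Then $Sp(\xi)$ is the fibrewise suspension of the sphere bundle $S^{z^2}$, so $S^{z^2}\subset\Omega Sp(\xi)$. Let $a$ be the homological Thom class of $S^{z^2}$. It is a polynomial generator of $\pi_0\cB(\xi)$. Both $a$ and $c$ are killed by $\epsilon_0$, and they agree up to sign on a fibre. Thus $c=aw$ with $w\equiv\pm1\pmod{z-1}$.

The zero section of $S^{z^2}$ represents $1+(z^2-1)a$, after multiplying $a$ by a unit. A line bundle on $S^{z^2}=\mathbb{P}(1\oplus z^2)$ which has fibre degree $\pm m$ and is trivial at infinity restricts to $z^{\pm2m}$ on the zero section. Hence $(z^2-1)\epsilon_m(a)=z^{\pm2m}-1$. Letting $k\to\infty$, we find that $\epsilon_m(c)$ is $\sigma$ times a unit of $\Z[[z-1]]$. This ring is free over $\Z[[y]]$ on $1,z$, so the unit lies in $\Z[[y]]$.
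\end{proof}

\section{A Koszul model}\label{smodel}

We regard the Koszul complex $\Kos(A;g)$ of a sequence $g=(g_1,\dots,g_r)$ in a commutative ring $A$ as a differential graded algebra. If $A=\Z[x_1,\dots,x_k]$, let $\bS[x]=\Sigma^\infty_+\mathbb{N}^k$ and define the \emph{Koszul spectrum}
$$\kappa(A;g)=\bS[x]/g_1\otimes_{\bS[x]}\dots\otimes_{\bS[x]}\bS[x]/g_r.$$
Its integral chain complex is $\Kos(A;g)$. The definition extends to polynomial rings over $\Z_p$, using the $p$-complete sphere, and to their localizations.

Recall that if $F$ is monic of degree $d\geq n$ over a ring $D$, then $[F]$ is a regular sequence in $D[P]$, and the quotient is free over $D$ of rank $\binom dn$. If $d<n$, then $[F]$ generates the unit ideal. For the tautological bundle $E$ on $M$, we have $F_E=P$ and $F_{E^\perp}=Q$.

\begin{theorem}\label{tmodel}
For $\ell\geq0$,
$$K_*^\tau(Y(\ell,n))\cong K_*\,\kappa\big(\Z[P];[y^N],[\sigma]\big).$$
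For $\ell\geq1$, there are classes $t_1,\dots,t_n\in K^\tau_0(LM)$ and an isomorphism of $\Z[P,t]$-modules
$$K_*^\tau(LM)\cong K_*\,\kappa\big(\Z[P,t];[y^N],[\sigma-tQ]\big).$$
\end{theorem}

\begin{proof}
We begin with $LM$. The twisted $K$-homology spectra of the spaces $\Omega_xM$ form a parametrized ring spectrum over $M$. Let $\cA$ be its spectrum of sections. The manifold $M$ is spin of even dimension, so Poincar\'e duality \cite{ms} identifies $\pi_*\cA$ with $K_*^\tau(LM)$. It turns restriction to the diagonal into the umkehr map, and hence the product of $\cA$ into the loop product; compare \cite{klein,cj}. The multiplicative structure on the twisting involves no choice, because $H^2(LM\times_MLM)=0$.

Let $G=Sp(N)$, and let $H_x=Sp(E_x)\times Sp(E_x^\perp)$ be the stabilizer of $x\in M$. Looping the identification $M=B(G,H_x,*)$ gives an equivalence of $E_1$-spaces
$$\Omega_xM\simeq B(\Omega G,\Omega H_x,*),$$
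natural in $x$, over $H_x\simeq B(*,\Omega H_x,*)$. The twisting is pulled back from the first factor of $H_x$. The Thom spectrum functor is symmetric monoidal and preserves colimits, so it turns this bar construction into a relative tensor product. Taking sections over $M$ also preserves colimits, and by Lemma \ref{lcoord}(a) it preserves the tensor products which occur. Therefore
\begin{equation}\label{etensor}
\cA\simeq\cB(\H^N)\otimes_{\cC}K^M,\qquad\cC=\cB(E)\otimes_{K^M}\cB(E^\perp),
\end{equation}
as $E_1$-algebras, where $\cC\to K^M$ is $\epsilon_m\otimes\epsilon_0$.

By Lemma \ref{lcoord}, the coefficients of $c_{E^\perp}$ and of $c_E-(\omega\sigma\bmod P)$ are polynomial generators of $\pi_0\cC$ which map to zero in $K^0(M)$. Write $c$ for $c_{\H^N}$, a generic polynomial of degree less than $N$. The images of these generators in $\pi_0\cB(\H^N)$ are the coefficients of $c\bmod Q$, together with $[c-\omega\sigma]$.

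Divide to get $c=t'Q+\rho$, with $\deg t'<n$ and $\deg\rho<\ell$. Define $t$ by $t'\equiv\omega t\pmod P$. This is an invertible linear change of variables, so $\pi_0\cB(\H^N)=K^0(M)[t,\rho]$. Our sequence now consists of the coefficients of $\rho$ and of $[\rho+\omega(tQ-\sigma)]$. Since $\omega$ is invertible modulo $P$, its Koszul complex receives a quasi-isomorphism from $\cK$. Proposition \ref{ptensor}(a) and Lemma \ref{linv} give the second assertion.

The space $Y(\ell,n)$ is the bundle $Sp(E)$ over $M$. The same argument shows that its twisted $K$-homology is the homotopy of $K^M\otimes_{\cB(E)}K^M$, formed using $\epsilon_0$ and $\epsilon_m$. The sequence in this case is $-[\omega\sigma]$.
\end{proof}

The $P_i$ are nilpotent in $K^0(M)$, and $\sigma(0)=m$. It follows that the homology of both Koszul complexes, and hence both twisted $K$-theories, are killed by a power of $m$. We may thus work one prime $p\mid m$ at a time, and obtain the $p$-primary part by tensoring with $\Z_p$.

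Let $\delta(p,m)$ be the number of roots of $\sigma$ of positive $p$-adic valuation. Modulo $p$, the lowest term of $\sigma$ has degree $\delta(p,m)$. If $p^i\,\|\,m$, then $\delta(p,m)$ is $(p^i-1)/2$ for odd $p$, and $2^i-1$ for $p=2$ \cite[\S1]{kw}.

\section{The spaces $Y(\ell,n)$}\label{sy}

\begin{theorem}\label{ty}
For all $\ell\geq0$ and $n\geq1$,
$$K_i^\tau(Y(\ell,n))\cong\bigoplus_{k\equiv i\ (2)}\Lambda^n\big(\Z[y]/(y^N,\sigma)\big)^{\oplus\binom{n-1}k}.$$
\end{theorem}

The idea is to run the Euclidean algorithm on $\sigma$ and $y^N$, and to replace the powers of $p$ which appear by powers of a variable. This removes the torsion from the Koszul homology, and with it the differentials and extensions.

\begin{proof}
Put $f_{-1}=\sigma$ and $f_0=y^N$. By division and Hensel's lemma in $\Z_p[y]$, we write successively
$$f_{j-1}=q_jf_j+p^{a_{j+1}}w_{j+1}f_{j+1}.$$
Here the last term is the remainder, $w_{j+1}(0)$ is a unit, and $f_{j+1}$ is monic and congruent to $y^{d_{j+1}}$ modulo $p$. Since $\sigma$ and $y^N$ have no common root, the remainders are nonzero until we reach $f_r=1$. We have $N=d_0>d_1>\dots>d_r=0$, and $a_j\geq1$ for $j\geq2$.

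Let $D=\Z_p[s]_{(p,s)}$. Define $F_r=1$, $F_{r-1}=f_{r-1}$, and
$$F_{j-1}=q_jF_j+s^{a_{j+1}}w_{j+1}F_{j+1}\qquad(1\leq j<r).$$
Then $F_j$ is monic of degree $d_j$ and specializes to $f_j$ at $s=p$. Each $w_j$ is invertible modulo each $F_i$.

Write $C(F,F')=\Kos(D[P];[F],[F'])$. This complex is unchanged up to isomorphism if we interchange $F$ and $F'$, or add a multiple of one to the other. It is unchanged up to quasi-isomorphism if we multiply $F'$ by a polynomial invertible modulo $F$. The complex $C(F_{j-1},s^{a_j}F_j)$ is quasi-isomorphic to
$$C_j=\Kos\big(D[P]/([F_{j-1}]);\ s^{a_j}[F_j]\big),$$
which is free over $D$, of rank $\binom{d_{j-1}}n\binom nk$ in degree $k$.

Divide the differential of $C_j$ by $s^{a_j}$. The result is quasi-isomorphic to $C(F_{j-1},F_j)$, and hence to $C_{j+1}$, where $C_{r+1}=0$. Now $C_{j+1}$ is a minimal complex over the local ring $D$. So the divided complex is the direct sum of $C_{j+1}$ and a contractible complex. Counting ranks, the latter consists of $\mu_j\binom{n-1}k$ copies of $D\xrightarrow{1}D$ in degrees $k+1,k$, where
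$$\mu_j=\binom{d_{j-1}}n-\binom{d_j}n.$$
Put $b_j=a_1+\dots+a_j$. Descending induction on $j$ shows that $C_1$ is a sum of complexes $D\xrightarrow{s^{b_j}}D$, and that
\begin{equation}\label{ehom}
H_k(C_1)\cong\bigoplus_{j=1}^r(D/s^{b_j})^{\oplus\mu_j\binom{n-1}k}.
\end{equation}

Let $\kappa_1$ be the Koszul spectrum of $C(F_0,s^{a_1}F_1)$. Its homology \eqref{ehom} has no $\Z$-torsion, so its Atiyah--Hirzebruch spectral sequence collapses. Thus $K_i(\kappa_1)$ has a finite filtration by $D$-submodules, with quotients $H_k(C_1)$ for $k\equiv i\pmod2$. The Chern character splits this filtration rationally. The groups
$$\Ext^1_D(D/s^a,D/s^b)\cong D/s^{\min(a,b)}$$
have no $\Z$-torsion, so by induction the filtration splits integrally. Multiplication by $s-p$ is injective on $D/s^b$, with cokernel $\Z/p^b$. Hence
$$K_i(\kappa_1/(s-p))\cong\bigoplus_{k\equiv i\ (2)}\ \bigoplus_j(\Z/p^{b_j})^{\oplus\mu_j\binom{n-1}k}.$$
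The Koszul complex of $\kappa_1/(s-p)$ maps onto $\Kos(\Z_p[P];[f_0],[p^{a_1}f_1])$ by a quasi-isomorphism. The latter also receives a quasi-isomorphism from $\Kos(\Z_p[P];[y^N],[\sigma])$. By Lemma \ref{linv} and Theorem \ref{tmodel}, we have computed $K_i^\tau(Y(\ell,n))_{(p)}$.

Finally, \eqref{ehom} for $n=1$, specialized at $s=p$, says that
$$\Z_p[y]/(y^N,\sigma)\cong\bigoplus_j(\Z/p^{b_j})^{\oplus(d_{j-1}-d_j)}.$$
The $n$-th exterior power of this group has one summand $\Z/p^{b_j}$ for each set of $n$ cyclic summands whose least index is $j$. There are $\mu_j$ such sets.
\end{proof}

\noindent{\bf Example:} For $\ell=0$ the exterior power is cyclic, of order the greatest common divisor of the lowest $n$ coefficients of $\sigma$. This recovers the groups $K_*^\tau(Sp(n))$ of \cite{braun,douglas}. If $p\,\|\,m$, then $\sigma$ is a unit of $\Z_p[[y]]$ times an Eisenstein polynomial of degree $\delta=\delta(p,m)$. Writing $N=q\delta+e$ with $0\leq e<\delta$, we find that the $p$-primary part of the exterior power is
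$$(\Z/p^{q+1})^{\oplus\binom en}\oplus(\Z/p^q)^{\oplus\left(\binom\delta n-\binom en\right)}.$$

\vspace{3mm}
It is conjectured in \cite[\S7]{kw} that the twisted $K$-homology of each Gruher--Salvatore space is a quotient of the Verlinde algebra by a power of its augmentation ideal. Such a quotient lies in even degrees.

\begin{corollary}
If $n\geq2$ and $\delta(p,m)\geq n$ for some $p$, then $K_1^\tau(Y(\ell,n))\neq0$ for every $\ell$. The conjecture therefore fails for these spaces.
\end{corollary}

\begin{proof}
The group $\Z[y]/(p,y^N,\sigma)$ has dimension $\min(N,\delta(p,m))\geq n$ over $\Z/p$, so its $n$-th exterior power is nonzero.
\end{proof}

\section{The loop product}\label{sring}

\begin{theorem}\label{tring}
Let $1\leq n\leq\ell$. Then $H_k(\cK)=0$ for $k\geq n$, and there is an isomorphism of $K^0(M)[t]$-modules
$$K^\tau_*(LM)_{(p)}\cong H_*(\cK)_{(p)}\otimes K_*$$
in each of the following cases.
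\begin{enumerate}
\item[(a)] If $\delta(p,m)<n$. In this case both sides vanish.
\item[(b)] If $2p-2\geq n$.
\item[(c)] If $p>n$. In this case it can be chosen to be a ring isomorphism.
\end{enumerate}
In particular, if $m$ is not divisible by the square of any prime $p\leq n$, then $K^\tau_*(LM)\cong H_*(\cK)\otimes K_*$ as rings.
\end{theorem}

We first record a property of the product.

\begin{lemma}\label{lcomm}
The ring $K_*^\tau(LM)$ is graded commutative.
\end{lemma}

\begin{proof}
The argument of \cite{cs} applies. The two orders of concatenation give maps $LM\times_MLM\to LM$ which are homotopic by rotation of loops. Since $H^2(LM\times_MLM)=0$, isomorphisms between twistings of this space are unique up to homotopy. The two maps therefore agree in twisted $K$-homology. The interchange of factors acts by $-1$ on the normal bundle $TM$ of the diagonal. This preserves the spin structure, and hence the Thom class, because $\dim M$ is even.
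\end{proof}

\begin{proof}[Proof of Theorem \ref{tring}]
The constant coefficient of $\sigma-tQ\bmod P$ is $m$ plus a nilpotent element. It is thus a non-zero-divisor in the torsion-free ring $K^0(M)[t]$, and so $H_n(\cK)=0$.

Modulo the nilpotent ideal $(P_1,\dots,P_n)$ we have $P=y^n$ and $Q=y^\ell$. So $[\sigma-tQ]$ reduces to the lowest $n$ coefficients of $\sigma$. If $\delta(p,m)<n$, one of these is prime to $p$. Then $\cK_{(p)}$ is acyclic, and (a) follows from Theorem \ref{tmodel}.

Let $\kappa$ be the $p$-localization of the Koszul spectrum which Proposition \ref{ptensor} associates with \eqref{etensor}. Its homology is $H_*(\cK)_{(p)}$. Consider the maps of ring spectra
$$H\Z_{(p)}\longleftarrow BP\langle1\rangle\longrightarrow K_{(p)},$$
where $BP\langle1\rangle$ is the connective Adams summand. The map $BP\langle1\rangle_k(\kappa)\to H_k(\kappa)$ is an isomorphism for $k<2p-2$. If $n\leq2p-2$, this range contains all the homology, and we obtain a natural map
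$$\theta\colon H_*(\kappa)\otimes K_*\to K_*(\kappa).$$
It lifts every class of the $E^2$-term of the Atiyah--Hirzebruch spectral sequence. Hence that spectral sequence collapses and $\theta$ is an isomorphism. This proves (b).

Now let $p>n$ be odd. By Lemma \ref{lcomm} and Proposition \ref{ptensor}(b), the loop product is induced by a product on $\kappa$ which gives the Koszul product in homology. A product of two homology classes has degree at most $2n-2<2p-2$. In this range $BP\langle1\rangle_*(\kappa)$ and $H_*(\kappa)$ agree, so $\theta$ is multiplicative. If $p=2>n$, then $n=1$. By (b), the algebra $K_0^\tau(LM)_{(2)}$ is isomorphic as a module to the quotient $H_0(\cK)_{(2)}$ of $K^0(M)[t]_{(2)}$, so it is that quotient ring. This proves (c).

For the last statement, a prime $p\leq n$ with $p^2\nmid m$ has $\delta(p,m)\leq p/2<n$.
\end{proof}

\noindent{\bf Comment:} The ring $H_0(\cK)$ is universal for the condition that $P+\varepsilon t$ divides $y^N+\varepsilon\sigma$, where $\varepsilon^2=0$. For $n=1$, the value of $Q$ at the root of $P$ is the derivative of $y^{\ell+1}$. This explains the term $(\ell+1)y^\ell t$ in \eqref{ekw}.

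\section{The case of large $\ell$}\label{slarge}

\begin{theorem}\label{tlarge}
If $\ell\geq4mn\log_2(2m)$, there is an isomorphism of $\Z[t]$-modules
$$K^\tau_i(LM)\cong\bigoplus_{k\equiv i\ (2)}\Lambda^n\big(\Z[y]/(y^N,\sigma)\big)^{\oplus\binom{n-1}k}\otimes\Z[t_1,\dots,t_n].$$
\end{theorem}

\begin{proof}
Fix $p\mid m$ with $\delta(p,m)\geq n$; at other primes both sides vanish. Put
$$A=\Z_p[P],\quad\fm=(p,P_1,\dots,P_n),\quad A'=A_\fm,\quad f=[y^N],\quad g=[\sigma].$$
Let $J_f$ and $J_g$ be the Jacobian matrices with respect to the $P_i$. Differentiating the division of $y^N$ by $P$ in the direction $t$ gives $J_ft=-[tQ]$. Thus $[\sigma-tQ]=g+J_ft$. We shall remove the term $J_ft$ by one step of Newton's method.

The ring $V=A'/(g)$ is a direct factor of $A/(g)$, and is finite and free over $\Z_p$. The roots of $\sigma$ are distinct. They have the form $\alpha=\zeta+\zeta^{-1}-2$ with $\zeta^{2m}=1$ and $\zeta\neq\pm1$. Let $\cO$ be the ring of integers of a splitting field, with valuation $v$ normalized by $v(p)=1$. Then $V\otimes\cO[1/p]$ is the ring of functions on the $n$-element sets $S$ of roots of positive valuation. For such a root, $\zeta$ has $p$-power order, so
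$$\nu(S):=\min_{\alpha\in S}v(\alpha)\geq2/m.$$
Say that a function $h$ has \emph{order} at least $a$ if $v(h(S))\geq a\nu(S)$ for every $S$. Put $b=\frac m2(n\,v(2m)+1)$. The hypothesis implies $\ell\geq3b+5n$.

We have $\det J_g(S)=\pm\prod_{\alpha\in S}(\sigma/P)(\alpha)$, which divides $\prod_{\alpha\in S}\sigma'(\alpha)$. Since $\sigma'(\alpha)=\pm2m/(\zeta-\zeta^{-1})^2$, it follows that
$$v(\det J_g(S))\leq n\,v(2m)\leq b\nu(S)-1.$$
The product of the $P(\alpha)$ over all roots $\alpha\notin S$ lies in $V\otimes\cO$. It takes the value $\pm\det J_g(S)$ at $S$ and vanishes at every other point. Hence any function of order at least $b$ lies in $pV\otimes\cO$.

Moreover, for each $S$ some $f_i(S)$ has valuation at most $N\nu(S)$, because the remainder of $y^N$ takes the value $\alpha^N$ at $\alpha\in S$. So a function of order at least $N+b$ can be written $\sum h_if_i$, with each $h_i$ of order at least $b$. By faithful flatness, for $h\in V[1/p]$ we obtain
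\begin{equation}\label{eord}
\text{order}\geq b\ \Rightarrow\ h\in pV,\qquad\text{order}\geq N+b\ \Rightarrow\ h\in p(f)V.
\end{equation}

Give $P_j$ weight $j$. A monomial of weight $a$ has order at least $a$. Each $f_i$ is homogeneous of weight greater than $\ell$. Therefore the first and second derivatives of $f$, and the entries of $W=J_g^{-1}J_f$, all have order at least $\ell-2n-b$. This number is at least $b$, and twice this number is at least $N+b$. By \eqref{eord}, we may lift $W$ to a matrix with entries in $pA$.

Let $I=(f,g)A'$. Consider the product of an entry of $W$ with an entry of $W$, or with a first or second derivative of $f$. It lies in $pA'$, and by \eqref{eord} it lies in $p(f)+(g)$. Since $V$ is torsion-free, $(g)\cap pA'=p(g)$. So the product lies in $pI$.

Next, each monomial in $J_f$ is some $P_j$ times a monomial of weight at least $\ell-2n\geq b$. By \eqref{eord}, the entries of $J_f$ lie in $pA'+\fm(g)$. The entries of $J_f-J_gW$ thus lie in
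$$(g)\cap\big(pA'+\fm(g)\big)=\fm(g).$$

Define $\phi\colon A[t]\to A'[t]$ by $\phi(P)=P-Wt$ and $\phi(t)=t$. By Taylor expansion and the last two paragraphs,
$$\phi(f)\equiv f,\qquad\phi(g+J_ft)\equiv g\pmod{\fm I[t]}.$$
So $\phi(f,g+J_ft)=U\cdot(f,g)$ for a square matrix $U\equiv1\pmod{\fm A'[t]}$. This extends $\phi$ to a map
$$\Kos(A[t];f,g+J_ft)\to\Kos(A'[t];f,g).$$
Modulo $p$, this map is localization at $\fm$ followed by the exterior powers of $U$. Both steps are quasi-isomorphisms, because $\fm$ acts nilpotently on the homology of each complex involved, so that $\det U$ acts invertibly. The two integral complexes are torsion-free, with homology killed by a power of $p$. Hence $\phi$ is a quasi-isomorphism.

The Koszul spectrum of the target is $\kappa(A';f,g)\wedge\bS[t]$. Lemma \ref{linv} and Theorem \ref{tmodel} now give $K_*^\tau(LM)_{(p)}\cong K_*^\tau(Y(\ell,n))_{(p)}[t]$, and Theorem \ref{ty} finishes the proof.
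\end{proof}

\noindent{\bf Example:} For $n=2$, $m=5$ and large $\ell$, both $K_0^\tau(LM)$ and $K_1^\tau(LM)$ are free of rank one over $(\Z/5^{\lfloor N/2\rfloor})[t_1,t_2]$.

\vspace{3mm}
\noindent{\bf Comment:} Some lower bound on $\ell$ is necessary. For $\ell=n=1$ and $m=3$, we have $K_0^\tau(Y(1,1))=\Z/9$. But in $K_0^\tau(LM)=\Z[y,t]/(y^2,3+4y-2ty)$, the element $y$ has order $3$ and is not divisible by $3$.

\section{Concluding remarks}\label{sconc}

One would like \eqref{emain} to hold additively at every prime. Theorems \ref{tring} and \ref{tlarge} determine the groups except when all of
$$\delta(p,m)\geq n,\qquad2p-2<n,\qquad n\leq\ell<4mn\log_2(2m)$$
hold. In that range, Theorem \ref{tmodel} gives a spectral sequence
$$H_*(\cK)\otimes K_*\Longrightarrow K_*^\tau(LM),$$
and we have not proved that it collapses or that its extensions split. When $\delta(p,m)\geq N$ we have $\sigma\equiv0\pmod{p,y^N}$, so that $\cK/p$ is the complex belonging to the zero twisting. The problem is thus closely tied to the untwisted mod $p$ $K$-theory of $LM$. A torsion-free deformation of $\cK$, like the one in Section \ref{sy}, would settle it.

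The product is undetermined in the larger range $p\leq n\leq\delta(p,m)$. At $p=2$ one should expect Clifford-type corrections to the Koszul product, as in \cite{br}.

\section{Appendix: Koszul spectra}

As an $E_2$-ring graded by polynomial degree, $\bS[x_1,\dots,x_k]$ has a cell decomposition with all cells of even dimension \cite[Lemma B.1]{wagner}. The cells of weight one are the $x_i$. The obstructions to lifting over even cells lie in odd homotopy groups of the fibre, which gives the following.

\begin{lemma}\label{lcell}
Let $\cB$ be an even $E_2$-ring. Any $k$ elements of $\pi_0\cB$ are the images of the $x_i$ under an $E_2$-map $\bS[x]\to\cB$. If $\cB\to\cB'$ is a map of even $E_2$-rings which is onto on homotopy, this map may be chosen to lift a given $E_2$-map $\bS[x]\to\cB'$ with compatible values on the $x_i$.
\end{lemma}

Let $\cP$ be an even $E_\infty$-ring whose coefficient ring is a domain, and let $h$ be a regular sequence in $\pi_0\cP$. We use three facts about $\cP/(h)=\bigotimes_i\cP/h_i$.
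\begin{enumerate}
\item[(i)] Each $\cP/h_i$ has a product extending the unit, and every such product is homotopy associative and unital \cite[Proposition 3.1]{strickland}. Smashing these together makes $\cP/(h)$ a homotopy $\cP$-algebra.
\item[(ii)] If a sequence $k$, regular or not, maps to zero in a homotopy $\cP$-algebra $\cF$, then the unit extends to a map $\cP/(k)\to\cF$. Indeed, one extends over each factor and multiplies.
\item[(iii)] Given one associative unital product $\mu$ on $\cP/(h)$, every other one is
$$\mu\circ\prod_{i,j}(1+v_{ij}\,\partial_i\wedge\partial_j),\qquad v_{ij}\in\pi_2(\cP/(h)).$$
Here the $\partial_i$ are the Bocksteins, which anticommute and square to zero. Up to isomorphism, the product depends only on the quadratic form of $(v_{ij})$. This is the main theorem of \cite{jw}.
\end{enumerate}

\begin{lemma}\label{linv}
Let $A$ be a polynomial ring over $\Z$ or $\Z_p$, and let $A'$ be a localization of a polynomial ring over the same base. A quasi-isomorphism of differential graded algebras $\phi\colon\Kos(A;g)\to\Kos(A';g')$ over that base gives a $\phi$-linear isomorphism
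$$K_*\kappa(A;g)\cong K_*\kappa(A';g').$$
Such a $\phi$ exists if both complexes map by quasi-isomorphisms to a third commutative differential graded algebra, the second map being onto.
\end{lemma}

\begin{proof}
Let $\cP$ and $\cP'$ be the smash products with $ku$ of the spherical forms of $A$ and $A'$. By Lemma \ref{lcell}, $\phi$ is realized by a map of $E_2$-$ku$-algebras $\cP\to\cP'$. Base change along it is monoidal, so we get a map $\cP/(g)\to\cP'/(\phi g)$.

Write $\phi(g_i)=\sum_ja_{ij}g_j'$, using the matrix of $\phi$ in degree one. Adjoin variables $u_j$, and put $k_i=\sum_ja_{ij}(g_j'-u_j)$. The sequence $g'-u$ is regular, so (i) and (ii) give a unital map
$$\cP'[u]/(k)\to\cP'[u]/(g'-u).$$
Modulo $\beta$, the source is connective and the target is discrete. So the reduction of this map is determined by its effect on $H_0$, and agrees with the map of Koszul complexes defined by $(a_{ij})$. Setting $u=0$ and composing, we get a map of connective $ku$-modules $\cP/(g)\to\cP'/(g')$ which reduces to $\phi$ modulo $\beta$. It is therefore an equivalence. Now invert $\beta$.

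For the last sentence, lift the polynomial generators of $A$ arbitrarily. Then lift the exterior generators, using the acyclicity of the kernel.
\end{proof}

\begin{proposition}\label{ptensor}
Let $\cR$ be an even $E_\infty$-$K$-algebra, and let $\cB\leftarrow\cC\to\cR$ be maps of even $E_2$-$\cR$-algebras. Suppose that $\pi_0\cC=(\pi_0\cR)[u_1,\dots,u_r]$, where the $u_i$ map to zero in $\pi_0\cR$. Suppose also that $\pi_0\cB=\Z[x]/(f)$ for a regular sequence $f$. Let $g_i\in\Z[x]$ represent the image of $u_i$, and put
$$\cA=\cB\otimes_\cC\cR,\qquad\kappa=\kappa(\Z[x];f,g).$$
\begin{enumerate}
\item[(a)] There is an isomorphism of $K_*[x]$-modules $\pi_*\cA\cong K_*\kappa$.
\item[(b)] Suppose that $p$ is odd and $\pi_*\cA$ is graded commutative. Then $\kappa_{(p)}$ has a product, inducing the Koszul product in homology, for which $\pi_*\cA_{(p)}\cong K_*\kappa_{(p)}$ as $K_*[x]$-algebras.
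\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lcell}, there is an $E_2$-map $\bS[u]\to\cC$ lifting the augmentation $\bS[u]\to\bS\to\cR$ which sends the $u_i$ to zero. It induces an equivalence $\cR[u]\simeq\cC$ over $\cR$. Hence $\cA\simeq\cB\otimes_{K[u]}K$.

Choose also an $E_2$-map $K[x]\to\cB$. An $E_2$-algebra is a bimodule over itself in the category of $E_1$-algebras. Letting $K[x]$ act on the left and $K[u]$ on the right makes $\cB$ an $E_1$-algebra over the $E_\infty$-ring $\cP=K[x,u]$. Its homotopy is the quotient of $\cP_*$ by the regular sequence $h=(f,g-u)$. By (ii), $\cB\simeq\cP/(h)$ as a module. The algebra $\cA$ is obtained from $\cB$ by the base change $u\mapsto0$, and (a) follows.

For (b), localize at $p$. The groups $\pi_1$ and $\pi_2$ of $\bS[x,u]/h_i$ vanish. So this module has a unique product extending the unit, which is therefore commutative. Smash these products together. In homology we obtain the Koszul product, since the homology of $\bS[x,u]/(h)$ is concentrated in degree zero. Setting $u=0$ gives the required product on $\kappa$. Smashing with $K$ instead gives a commutative product $\mu$ on $\cP/(h)$, which is associative by (i).

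Since $2$ is invertible, (iii) lets us identify $\cB$ with $\cP/(h)$ in such a way that its product is $\mu\Theta$, where
$$\Theta=\prod_{i,j}(1+v_{ij}\,\partial_i\wedge\partial_j),\qquad v_{ij}=v_{ji}.$$
After setting $u=0$, the same formula describes the product of $\cA$.

Regard $\Theta$ as an operator on $\pi_*\cA\otimes_{K_*[x]}\pi_*\cA$. It is unipotent. The $\partial_i$ are odd and $(v_{ij})$ is symmetric, so the graded interchange $T$ satisfies $T\Theta T=\Theta^{-1}$. Both $\mu$ and $\mu\Theta$ are commutative on homotopy groups, whence
$$\mu\Theta=\mu\Theta T=\mu T\Theta^{-1}=\mu\Theta^{-1}.$$
Thus $\mu(\Theta-1)(\Theta+1)=0$. The operator $\Theta+1$ is $2$ plus a nilpotent operator, so it is invertible. Therefore $\mu\Theta=\mu$ on homotopy groups.
\end{proof}

\end{document}
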